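\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title{Converse Sturm-Hurwitz-Kellogg theorem without Chebyshev systems, and the converse six vertex theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a continuous function on the circle with at least $n+1$ sign changes can be made orthogonal to an arbitrary $n$-dimensional space of functions, or of measures, by an orientation preserving analytic diffeomorphism. Tabachnikov proved this for Chebyshev systems. We find the exact number of sign changes required by each space, and the exact class of functions that serve all spaces of a given dimension. The theorem extends to nonlinear conditions. We also prove that a non-constant function $k$ is the affine curvature of a plane oval if and only if $k-c$ has at least six sign changes for some $c>0$. This disproves Tabachnikov's conjectural converse to the six vertex theorem and gives its correct form.
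\end{abstract}

\section{Introduction and formulation of results} \label{intro}

Mukhopadhyaya proved in 1909 that the curvature of a plane oval has at least four extrema, and its affine curvature at least six. The first statement has a converse, due to Gluck \cite{Gl} for positive curvature and to Dahlberg \cite{Da} in general: two maxima and two minima are all that a function on the circle needs in order to be the curvature of a simple closed curve. The story is told in \cite{DGPV}.

Behind the four vertex theorem stands the Sturm-Hurwitz theorem: {\it a non-zero continuous function on $S^1=\R/2\pi\Z$, orthogonal to the trigonometric polynomials of degree less than $m$, has at least $2m$ sign changes.} More generally, orthogonality to an $n$-dimensional Chebyshev system (a space whose non-zero elements have fewer than $n$ zeros; on the circle $n$ is odd) forces $n+1$ sign changes. This is the Sturm-Hurwitz-Kellogg theorem, see \cite{OT}. Tabachnikov \cite{Ta} proved its converse: a continuous function with at least $n+1$ sign changes becomes orthogonal to a given Chebyshev system after a suitable diffeomorphism of the circle.

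An earlier converse, also for Chebyshev systems, is due to Musin \cite{Mu}; there one chooses a weight instead of a diffeomorphism. For arbitrary finite-dimensional spaces one has the Hobby--Rice theorem \cite{HR}, which provides an orthogonal step function with values $\pm1$, and its smooth circle-valued versions \cite{LL,Ru,FS}. These results do not allow one to prescribe the orthogonal function up to a change of variable.

Our first result is that the converse theorem, unlike the direct one, needs no assumption on the space.

We use the following terminology. The number of sign changes of a continuous function is the supremum of the even numbers $2m$ such that the function is alternately positive and negative at some $2m$ cyclically ordered points. A {\it reparameterization} of $f$ is a function $f\circ\varphi$, where $\varphi$ is an orientation preserving diffeomorphism of $S^1$. Measures are finite signed Borel measures, and an integrable function $v$ is identified with the measure $v\,dx$. A function $g$ is orthogonal to a measure $\nu$ if $\nu(g):=\int g\,d\nu=0$. Throughout, $n\ge1$.

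\begin{theorem} \label{main}
Let $V$ be any $n$-dimensional space of measures on $S^1$, and let $f$ be a continuous function with at least $n+1$ sign changes. Then some reparameterization $f\circ\varphi$, with $\varphi$ real analytic, is orthogonal to $V$.
\end{theorem}

In other words, the orbit of $f$ meets every closed subspace of codimension $n$ in $C(S^1)$.

One can ask for the best statement for a fixed $V$, or for a fixed $f$. We answer both questions. Call a continuous function an {\it $m$-wave} ($m\geq 1$) if the circle splits into $2m$ arcs on which the function is alternately strictly increasing and strictly decreasing.

\begin{theorem} \label{sharp}
{\rm (a)} Let $V$ be a finite-dimensional space of measures. Every continuous function with at least $2m$ sign changes has a reparameterization orthogonal to $V$ if and only if some $m$-wave is orthogonal to $V$.

{\rm (b)} Let $f$ be a non-zero continuous function. Every $n$-dimensional space of measures is orthogonal to some reparameterization of $f$ if and only if $f$ has at least $n$ sign changes and $f-c$ has at least $n+1$ sign changes for some constant $c$.
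\end{theorem}

Part (b), applied to $\cos(\lfloor n/2\rfloor x)$, shows that the number of sign changes in Theorem \ref{main} is optimal for every $n$.

The conditions for a curve to close up are usually not linear in its curvature. Theorem \ref{main} extends to such conditions.

\begin{theorem} \label{nonlin}
Let $1\le p<\infty$ and $r>0$. Let $\Phi$ be a map from the set $\{g\in C(S^1):\|g\|_{L^p}<r\}$ to $\R^n$ which is continuous with respect to uniform convergence. Assume that
\begin{equation} \label{diff}
\Phi(g)=\mu(g)+o(\|g\|_{L^p})\quad \mbox{as}\quad \|g\|_{L^p}\to0,
\end{equation}
where $\mu=(\mu_1,\dots,\mu_n)$ consists of linearly independent measures. If a continuous function $f$ has at least $n+1$ sign changes, then some reparameterization $f\circ\varphi$, with $\varphi$ real analytic, satisfies $\|f\circ\varphi\|_{L^p}<r$ and $\Phi(f\circ\varphi)=0$.
\end{theorem}

Note that $f$ is not assumed to be small.

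The general plan of the proof goes back to Gluck \cite{Gl} and is the one used in \cite{Ta}: reparameterize $f$ so that it is close to a step function, and remove the error by a topological argument. (Approximation in $L^p$ by changes of variable is also central to the work of Kazdan and Warner \cite{KW} on prescribed curvature.) The next example shows what has to be changed.

\begin{example} \label{exa}
{\rm In \cite{Ta} the step function takes the values $\pm1$, and the parameters of the topological argument are the positions of its jumps. The Chebyshev property guarantees that these parameters act non-degenerately. Now let $V$ be spanned by $\delta_0-\delta_\pi$. If a step function has no jumps at $0$ and $\pi$, then moving its jumps slightly does not affect its pairing with $V$ at all. Changing the {\it heights} of the steps does.

So we shall fix the jumps and vary the heights. The number of steps may be large, but this costs nothing: an entire monotone staircase of small height can be modeled on a single passage of $f$ from negative to positive values.}
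\end{example}

Let us return to the second theorem of Mukhopadhyaya. It was conjectured in \cite[Problem 1]{Ta} that every periodic function with at least six extrema is the affine curvature of an oval, suitably parameterized. One restriction is known: the affine curvature must be positive somewhere, see \cite[\S4]{TU}. It turns out that there is a further obstruction, and we give a complete description. By an oval we mean a simple closed $C^4$ curve with positive Euclidean curvature.

\begin{theorem} \label{six}
A continuous function $k$ on $S^1$ has a reparameterization which is the affine curvature of an oval if and only if either $k$ is a positive constant, or $k-c$ has at least six sign changes for some constant $c>0$.
\end{theorem}

The ``only if'' part strengthens the six vertex theorem. In the ``if'' part, the oval is smooth or analytic whenever $k$ is.

\begin{remark} \label{counter}
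{\rm Let $k$ be a smooth function with exactly six critical points, all non-degenerate, with consecutive critical values $1,3,2,5,4,6$. It is positive and has six extrema, but it crosses no level more than four times. Thus the conjecture fails, even for positive functions.}
\end{remark}

\section{Proof of the general converse Sturm-Hurwitz-Kellogg theorem} \label{SHK}

Theorem \ref{main} is the case of Theorem \ref{nonlin} in which $\mu_1,\dots,\mu_n$ is a basis of $V$ and $\Phi(g)=\mu(g)$. We deduce Theorem \ref{nonlin} from the following statement.

\begin{proposition} \label{key}
Let $\Phi$ and $\mu$ be as in Theorem \ref{nonlin}, and assume that $\mu(g)=0$ for some $m$-wave $g$. Then the conclusion of Theorem \ref{nonlin} holds for every continuous function $f$ with at least $2m$ sign changes.
\end{proposition}

Indeed, let $2d$ be the least even number greater than $n$. A function with at least $n+1$ sign changes has at least $2d$ of them. The trigonometric polynomials of degree at most $d$ with zero mean form a space of dimension $2d>n$, so a non-zero one, $g$, satisfies $\mu(g)=0$. Since $g'$ has at most $2d$ zeros, $g$ is an $m$-wave with $m\le d$, and the proposition applies.

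We prove the proposition in four steps.

\paragraph{\it Step 1.} Let $P_j=[a_j,a_{j+1})$, $j=1,\dots,2m$, where $a_{2m+1}=a_1+2\pi$, be the arcs of monotonicity of $g$, numbered so that $g$ increases on $P_j$ for odd $j$. We replace $g$ by a step function.

\begin{lemma} \label{stairs}
The arcs $P_j$ can be subdivided into consecutive arcs $I_i=[t_i,t_{i+1})$, $i=1,\dots,N$, with $t_1=a_1$, and numbers $h_1,\dots,h_N$ can be chosen, so that

{\rm (i)} $\sum_i h_i\,\mu(I_i)=0$;

{\rm (ii)} the vectors $\mu(I_i)$ span $\R^n$;

{\rm (iii)} $(-1)^{j+1}(h_{i+1}-h_i)>2$ whenever $I_i$ and $I_{i+1}$ lie in the same arc $P_j$.
\end{lemma}

\paragraph{\bf Proof.} Let $\mathcal C$ be the convex cone of right-continuous step functions (with finitely many steps) that are non-decreasing on each $P_j$ with odd $j$ and non-increasing on each $P_j$ with even $j$. Nothing is required of the jumps at the points $a_j$. We claim that $\mu(\mathcal C)=\R^n$.

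If not, the convex cone $\mu(\mathcal C)$ lies in a closed half-space. Then a non-trivial linear combination $\nu$ of $\mu_1,\dots,\mu_n$ is non-negative on $\mathcal C$. The indicator function of $P_j$ and its negative both belong to $\mathcal C$, hence $\nu(P_j)=0$. For $x\in P_j$, set $W(x)=\nu([x,a_{j+1}))$. The indicator function of $[x,a_{j+1})$, multiplied by $(-1)^{j+1}$, belongs to $\mathcal C$, hence $(-1)^{j+1}W\ge0$ on $P_j$. By Fubini's theorem,
$$
0=\nu(g)=\sum_j\Big(g(a_j)\,\nu(P_j)+\int_{P_j}W\,dg\Big)=\sum_j\int_{P_j}|W|\,|dg|.
$$
Since $g$ is strictly monotone on $P_j$, the measure $|dg|$ is positive on every subinterval, and so $W$ vanishes on a dense subset of $P_j$. But $W$ is left-continuous in the interior of $P_j$ and $W(a_j)=0$. Thus $W\equiv0$, that is, $\nu=0$. This contradicts the independence of $\mu_1,\dots,\mu_n$ and proves the claim.

Now choose $u_0,\dots,u_n\in\mathcal C$ such that the vectors $\mu(u_l)$ span $\R^n$ and add up to zero. Set $h=u_0+\dots+u_n$. Divide each $P_j$ into the maximal subarcs on which $h$ is constant; these are the arcs $I_i$, and $h_i$ is the value of $h$ on $I_i$. Then (i) holds. On a given $P_j$ all the functions $u_l$ are monotone in the same direction, so each of them is constant on every $I_i$. Hence each $\mu(u_l)$ is a linear combination of the vectors $\mu(I_i)$, which gives (ii). Finally, the numbers $h_i$ are strictly monotone within each $P_j$, and we obtain (iii) by multiplying them by a large constant.
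\proofend

The arcs $I_i$ and the numbers $h_i$ are fixed from now on.

\paragraph{\it Step 2.} Choose points $x_1<\dots<x_{2m}<x_{2m+1}=x_1+2\pi$ with $(-1)^jf(x_j)>0$. Let $\eps>0$ be so small that $\eps(|h_i|+1)<|f(x_j)|$ for all $i,j$. We claim that there are pairwise disjoint closed segments $B_1,\dots,B_N$, lying in this order in $(x_1,x_1+2\pi)$, such that
\begin{equation} \label{box}
\begin{array}{c}
|f-\eps h_i|\le\eps\ \mbox{ on } B_i,\\[2pt]
f-\eps h_i \mbox{ equals $\eps$ at one end of $B_i$ and $-\eps$ at the other.}
\end{array}
\end{equation}

Let $I_i\subset P_j$ with $j$ odd. For the right end of $B_i$ take the first point of $[x_j,x_{j+1}]$ at which $f=\eps(h_i+1)$. For the left end take the last point before it at which $f=\eps(h_i-1)$. Then $B_i\subset(x_j,x_{j+1})$ and (\ref{box}) holds. If $I_{i+1}$ also lies in $P_j$, then by (iii) we have $f\le\eps(h_i+1)<\eps(h_{i+1}-1)$ between $x_j$ and the right end of $B_i$. Therefore $B_{i+1}$ lies strictly to the right of $B_i$. For even $j$, apply the same construction to $-f$ and $-h_i$.

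\paragraph{\it Step 3.} We construct a family of diffeomorphisms indexed by the box $B=B_1\times\dots\times B_N$. For $y=(y_1,\dots,y_N)\in B$, set $y_{N+1}=y_1+2\pi$. Let $\eta>0$ be smaller than the lengths of all $I_i$. Let $\psi_y:\R\to\R$ be the continuous function that equals $y_i$ on $[t_i,t_{i+1}-\eta]$, is linear on $[t_{i+1}-\eta,t_{i+1}]$, and satisfies $\psi_y(x+2\pi)=\psi_y(x)+2\pi$. It is non-decreasing, with Lipschitz constant at most $2\pi/\eta$.

Let $\varphi_y$ be the convolution of $\psi_y$ with the centered Gaussian density of standard deviation $\eta^2$. Then $\varphi_y$ is analytic, $\varphi_y'>0$, and $\varphi_y(x+2\pi)=\varphi_y(x)+2\pi$. Thus it defines an orientation preserving analytic diffeomorphism of $S^1$. It depends on $y$ continuously in the uniform norm, and $|\varphi_y-\psi_y|\le2\pi\eta$.

Let $f_y$ be the step function equal to $f(y_i)$ on $I_i$, and let $G_\eta$ be the union of the open arcs $(t_{i+1}-\eta,t_{i+1})$. The difference $f\circ\varphi_y-f_y$ is bounded by $2\max|f|$ everywhere, and outside $G_\eta$ it is bounded by the modulus of continuity of $f$ at $2\pi\eta$. As $\eta\to0$, the sets $G_\eta$ decrease to the empty set, so their Lebesgue measures and their measures $|\mu_l|(G_\eta)$ tend to zero. Hence we can choose $\eta$, depending on $\eps$, so that
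\begin{equation} \label{close}
\|f\circ\varphi_y-f_y\|_{L^p}\le\eps^2,\qquad |\mu(f\circ\varphi_y-f_y)|\le\eps^2\qquad\mbox{for all } y\in B.
\end{equation}

\paragraph{\it Step 4.} By (\ref{box}) and (\ref{close}), $\|f\circ\varphi_y\|_{L^p}=O(\eps)$ uniformly in $y$. In particular, this norm is less than $r$ for small $\eps$. By (\ref{diff}), (\ref{close}) and (i),
$$
\Phi(f\circ\varphi_y)=\mu(f_y)+E(y)=\sum_i\big(f(y_i)-\eps h_i\big)\,\mu(I_i)+E(y),
$$
where $E:B\to\R^n$ is continuous and $\max_B|E|=o(\eps)$. By (ii), the linear map $(e_1,\dots,e_N)\mapsto\sum e_i\,\mu(I_i)$ has a linear right inverse, which does not depend on $\eps$. Applying it to $E(y)$, we obtain
$$
\Phi(f\circ\varphi_y)=\sum_iF_i(y)\,\mu(I_i),\qquad F_i(y)=f(y_i)-\eps h_i+e_i(y),
$$
where the functions $e_i$ are continuous and, for small enough $\eps$, satisfy $|e_i|<\eps$.

It follows from (\ref{box}) that $F_i$ is positive on one of the two faces of $B$ on which $y_i$ is an end of $B_i$, and negative on the other. The Poincar\'e--Miranda theorem (see \cite{Ku}) says that $N$ continuous functions with this property on an $N$-dimensional box have a common zero $y$. At this point $\Phi(f\circ\varphi_y)=0$. This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{nonlin}.
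\proofend

\section{Digression: the exact number of sign changes} \label{exact}

Denote by $\mathcal T_m$ the $(2m+1)$-dimensional space of trigonometric polynomials of degree at most $m$.

\paragraph{\bf Proof of Theorem \ref{sharp}.} (a) The ``if'' part is Proposition \ref{key} for linear $\Phi$. Conversely, $\sin mx$ has $2m$ sign changes, and all its reparameterizations are $m$-waves.

(b) Let $m=\lceil n/2\rceil$. Having at least $n$ sign changes is the same as having at least $2m$.

Assume that $f$ satisfies the two conditions, and let $\dim V=n$. If the constants are orthogonal to $V$, apply Theorem \ref{main} to $f-c$; the same diffeomorphism works for $f$. Otherwise, take a non-zero $g\in\mathcal T_m$ orthogonal to $V$, which exists since $2m+1>n$. It is not constant, so it is an $m'$-wave with $m'\le m$, and Proposition \ref{key} applies to $f$.

Conversely, assume that every $n$-dimensional space is orthogonal to a reparameterization of $f$. Take a space containing $\mathcal T_{m-1}$; this is possible since $2m-1\le n$. By the Sturm-Hurwitz theorem, $f$ has at least $2m$ sign changes. If $n$ is odd then $2m=n+1$, and both conditions hold with $c=0$. If $n=2m$, take also the space spanned by $\cos jx$, $\sin jx$ with $1\le j\le m$. Let $f\circ\varphi$ be orthogonal to it, and let $c$ be the mean value of $f\circ\varphi$. Then $f\circ\varphi-c$ is orthogonal to $\mathcal T_m$, and it is non-zero because $f$ changes sign. Hence $f-c$ has at least $n+2$ sign changes.
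\proofend

For rotation invariant spaces we obtain a complete answer, which depends only on whether the mean is constrained and on the first unconstrained harmonic.

\begin{corollary} \label{harm}
Let $\Lambda$ be a non-empty finite set of non-negative integers, and let $m$ be the least positive integer not in $\Lambda$. A non-constant continuous function $f$ has a reparameterization with no harmonics of orders in $\Lambda$ if and only if $f-c$ has at least $2m$ sign changes, with $c=0$ when $0\in\Lambda$, and with some constant $c$ when $0\notin\Lambda$.
\end{corollary}

\paragraph{\bf Proof.} The $m$-wave $\sin mx$ has no harmonics of orders in $\Lambda$, so the condition is sufficient by Theorem \ref{sharp} (a). Conversely, if $f\circ\varphi$ has no such harmonics and $c$ is its mean value, then $f\circ\varphi-c$ is orthogonal to $\mathcal T_{m-1}$, and the Sturm-Hurwitz theorem applies.
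\proofend

\section{Proof of the converse six vertex theorem} \label{affine}

We begin with some standard formulas, cf.\ \cite{Bl}. Write $[\ ,\ ]$ for the determinant of two vectors, and let $T(\theta)=(\cos\theta,\sin\theta)$. Parameterize an oval counterclockwise by the direction $\theta$ of its tangent line, so that
$$
\gamma'(\theta)=w(\theta)^{-3}\,T(\theta).
$$
Up to translation, ovals correspond to the positive $2\pi$-periodic $C^2$ functions $w$ with $\int_0^{2\pi}w^{-3}T\,d\theta=0$. Define the parameter $s$ by $ds=w^{-2}d\theta$. Then $\gamma_s=T/w$ and $\gamma_{ss}=wT'-w'T$, whence
\begin{equation} \label{aff}
[\gamma_s,\gamma_{ss}]=1,\qquad \gamma_{sss}=-k\gamma_s,\qquad\mbox{where}\quad k=w^3(w''+w).
\end{equation}
Thus $s$ is the affine arc length and $k$ is the affine curvature.

Call a closed arc $a\le\theta\le a+\pi$ a {\it half-turn}. Since
$$
\int_a^{a+\pi}(w''+w)\sin(\theta-a)\,d\theta=w(a)+w(a+\pi)>0,
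$$
{\it the affine curvature takes a positive value on every half-turn.} In particular, a constant affine curvature is positive, and all positive constants are realized by circles. It remains to prove Theorem \ref{six} for non-constant $k$. Step 1 proves that the condition is sufficient, and Steps 2--4 that it is necessary.

\paragraph{\it Step 1.} Let $k-c$ have at least six sign changes, $c>0$. Multiplying $w$ by a constant $t>0$ multiplies the affine curvature by $t^4$, so we may assume that $c=1$.

For $g\in C(S^1)$, consider the initial value problem
\begin{equation} \label{ode}
w''+w=(1+g)\,w^{-3},\qquad w(0)=1,\quad w'(0)=0.
\end{equation}
In terms of $u=w-1$, the equation reads
$$
u''+4u=g+R,\qquad R=g\,(w^{-3}-1)+(w^{-3}-1+3u).
$$
As long as $|u|\le1/2$, we have $|u''|\le C(|u|+|g|)$ and $|R|\le C(|g||u|+u^2)$, with an absolute constant $C$. By Gronwall's inequality, if $\|g\|_{L^1}$ is small then the solution exists on $[0,2\pi]$, satisfies $|u|<1/2$, and
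$$
\max(|u|+|u'|)=O(\|g\|_{L^1}),\qquad \|R\|_{L^1}=O(\|g\|_{L^1}^2).
$$
The solution depends continuously on $g$ in the uniform norm. Integration by parts over $[0,2\pi]$ gives
\begin{align*}
\int(u''+4u)\cos2\theta\,d\theta&=u'(2\pi),\\
\int(u''+4u)\sin2\theta\,d\theta&=-2u(2\pi),\\
\int(u''+4u)\cos\theta\,d\theta&=u'(2\pi)+3\int u\cos\theta\,d\theta,\\
\int(u''+4u)\sin\theta\,d\theta&=-u(2\pi)+3\int u\sin\theta\,d\theta.
\end{align*}
Define $\Phi(g)\in\R^4$ to be the vector
$$
\Big(u'(2\pi),\ -2u(2\pi),\ u'(2\pi)-\int w^{-3}\cos\theta\,d\theta,\ -u(2\pi)-\int w^{-3}\sin\theta\,d\theta\Big).
$$
Since $w^{-3}=1-3u+O(u^2)$, we have
$$
\Phi(g)=\int g(\theta)\,(\cos2\theta,\sin2\theta,\cos\theta,\sin\theta)\,d\theta+O(\|g\|_{L^1}^2).
$$

Theorem \ref{nonlin}, with $n=4$, $p=1$ and $f=k-1$, provides $\varphi$ such that $\Phi(g)=0$ for $g=k\circ\varphi-1$. The vanishing of the first two components means that the solution $w$ of (\ref{ode}) is $2\pi$-periodic. The last two then say that $\int w^{-3}T\,d\theta=0$. So $w$ defines an oval, and by (\ref{aff}) its affine curvature is $k\circ\varphi$. If $k$ is smooth or analytic, then so is $w$.

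\paragraph{\it Step 2.} Now let $\gamma$ be an oval with non-constant affine curvature $k$. Let $L$ be its affine length and $A$ the area it bounds, and set $c_0=L/(2A)>0$. As in the Herglotz--Radon proof of the six vertex theorem (see \cite{Bl}), we shall play integral identities against test functions with prescribed signs.

Call a 1-form in the $(x,y)$-plane {\it affine} if its coefficients are affine functions. The sign of a form at a point of the oval is the sign of its value on $T$. The next lemma collects classical integral formulas.

\begin{lemma} \label{ident}
For every affine form $\omega$, one has $\oint_\gamma k\,\omega=c_0\oint_\gamma\omega$.
\end{lemma}

\paragraph{\bf Proof.} It suffices to consider $\omega=\ell\,dq$, where $\ell$ and $q$ are affine functions. Let $d\ell\wedge dq=D\,dx\wedge dy$. Then $\oint\omega=DA$. By (\ref{aff}), along the oval one has $q_{sss}=-kq_s$ and $\ell_sq_{ss}-\ell_{ss}q_s=D$. Hence
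$$
\oint k\,\omega=-\oint\ell\,q_{sss}\,ds=\oint\ell_s\,q_{ss}\,ds=\frac12\oint(\ell_sq_{ss}-\ell_{ss}q_s)\,ds=\frac{DL}{2},
$$
as needed.
\proofend

\begin{lemma} \label{quad}
Let $\theta_1<\theta_2<\theta_3<\theta_4<\theta_5=\theta_1+2\pi$, with $\theta_{i+1}-\theta_i<\pi$ for all $i$. Then there is an affine form whose sign on the open arc $(\theta_i,\theta_{i+1})$ is $(-1)^i$, for $i=1,\dots,4$.
\end{lemma}

\paragraph{\bf Proof.} Let $z_i=\gamma(\theta_i)$ and $T_i=T(\theta_i)$, with indices modulo 4. The diagonals of the quadrilateral $z_1z_2z_3z_4$ cross, so there are $\alpha_i>0$ with
$$
\sum(-1)^i\alpha_i=0,\qquad\sum(-1)^i\alpha_iz_i=0.
$$
Up to a factor, this is the only affine dependence between the points $z_i$. The vectors $T_i$ do not lie in a closed half-plane, so $\sum\beta_iT_i=0$ for some $\beta_i>0$. The vectors $X_i=(-1)^i(\beta_i/\alpha_i)T_i$ satisfy $\sum(-1)^i\alpha_iX_i=0$. Therefore there is an affine map $X:\R^2\to\R^2$ with $X(z_i)=X_i$. We claim that $\omega=[X(z),dz]$ is the required form.

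Consider the affine function $\ell_i(z)=[X(z),T_i]$. It vanishes at $z_i$. Since $[T_j,T_{j+1}]>0$ for all $j$, its sign is $(-1)^{i-1}$ at $z_{i-1}$ and $(-1)^i$ at $z_{i+1}$. Thus the line $\ell_i=0$ meets the oval at exactly two points, and $\ell_i$ changes sign at both. The arc from $z_{i-1}$ through $z_i$ to $z_{i+1}$ contains an odd number of these points, so it contains only $z_i$. Hence $\ell_i$ has sign $(-1)^{i-1}$ between $z_{i-1}$ and $z_i$, and sign $(-1)^i$ between $z_i$ and $z_{i+1}$.

So both $\ell_i$ and $\ell_{i+1}$ have sign $(-1)^i$ on the arc $(\theta_i,\theta_{i+1})$. On this arc $T(\theta)$ is a positive linear combination of $T_i$ and $T_{i+1}$, and therefore $[X(\gamma(\theta)),T(\theta)]$ has sign $(-1)^i$ as well.
\proofend

\paragraph{\it Step 3.} The next lemma disposes of the long arcs to which Lemma \ref{quad} does not apply. It is the only place where levels other than $c_0$ are used.

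\begin{lemma} \label{half}
Assume that $k-c$ has at most four sign changes for every $c>0$. Then $k-c_0$ takes both positive and negative values on every half-turn.
\end{lemma}

\paragraph{\bf Proof.} First note that for $c>0$ each of the sets $\{k>c\}$ and $\{k<c\}$ has at most two components. Otherwise $k-c'$ would have at least six sign changes for some positive $c'$, slightly greater or slightly smaller than $c$ respectively.

Suppose that $\sigma(k-c_0)\ge0$ on some half-turn, where $\sigma=\pm1$. Define $c$ by
$$
\sigma c=\max_J\ \min_{\theta\in J}\ \sigma k(\theta),
$$
the maximum being taken over all half-turns $J$. Then $\sigma(c_0-c)\le0$. Moreover, $c>0$: if $\sigma=1$ then $c\ge c_0$, and if $\sigma=-1$ then $c$ is the maximum of $k$ on some half-turn.

Set $h=\sigma(k-c)$. The open set $U=\{h>0\}$ has at most two components. By the choice of $c$ it contains no half-turn, so each component has length at most $\pi$. The closed set $\{h\ge0\}$ also has at most two components, because its complement does. One of them, $K$, contains a half-turn.

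We claim that there exist a half-turn $J$ and a closed arc $I$ (possibly a point) in the opposite half-turn such that
\begin{equation} \label{signs}
h\ge0\ \mbox{ on } J\cup I,\qquad h\le0\ \mbox{ elsewhere}.
\end{equation}
If $U\subset K$, cut $K$ into a half-turn $J$ and a remaining arc $I$. If not, $U$ meets a second component of $\{h\ge0\}$, and we take this component for $I$. In this case $K$ contains at most one component of $U$. Its length is at most $\pi$, so we can choose a half-turn $J\subset K$ containing $U\cap K$. In both cases (\ref{signs}) holds.

Rotate the plane so that $J=[0,\pi]$. Then $J$ is the right side of the oval; the form $dy$ is positive inside $J$ and negative outside $J$. If $I$ is a point, let $\ell=1$. Otherwise, let $\ell$ be an affine function that vanishes at the ends of $I$, is negative inside $I$, and is positive on the rest of the oval. Comparing an interior point of $I$ with the point of $J$ at the same height, we see that $\partial\ell/\partial x>0$ in this case. So in both cases the affine form $\omega=\ell\,dy$ satisfies
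$$
\oint\omega=A\,\frac{\partial\ell}{\partial x}\ge0 .
$$

Away from finitely many points, $\omega$ is positive on $J\cup I$ and negative elsewhere. Since $h\not\equiv0$, it follows from (\ref{signs}) and Lemma \ref{ident} that
$$
0<\oint h\,\omega=\sigma(c_0-c)\oint\omega\le0,
$$
a contradiction.
\proofend

\paragraph{\it Step 4.} Suppose that $k-c$ has at most four sign changes for every $c>0$. By Lemma \ref{half}, $k-c_0$ does change sign. So the oval splits into two or four closed arcs on which $k-c_0$ is alternately non-negative and non-positive. By the same lemma, none of these arcs contains a half-turn. Hence there are four of them, each of length less than $\pi$. For the form $\omega$ from Lemma \ref{quad}, the product $(k-c_0)\,\omega$ does not change sign and is not identically zero. Then its integral over the oval is not zero, contrary to Lemma \ref{ident}. Theorem \ref{six} is proved.
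\proofend

\section{Problems} \label{prob}

We close with three questions that are not answered here.

\paragraph{\it Problem 1.} The Euclidean curvature of an oval takes its average value at least four times, see \cite{Ta2}. Our proof of Theorem \ref{six} does not name the level that the affine curvature crosses six times. Lemmas \ref{ident} and \ref{quad} show that $c_0=L/(2A)$ is such a level when $k-c_0$ takes both signs on every half-turn. Is it one for every oval other than an ellipse?

\paragraph{\it Problem 2.} For which infinite sets $\Lambda$ does Corollary \ref{harm} remain true, if homeomorphisms are allowed in place of diffeomorphisms? Lacunary sets are a natural first case.

\paragraph{\it Problem 3.} A curve in space has several curvature functions, and they must be reparameterized by the same diffeomorphism. Is there a version of Theorem \ref{nonlin} for vector-valued $f$, and what replaces the number of sign changes?

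\end{document}
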